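\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Zp}{\mathbb{Z}_p}

\title{\large\bfseries A Short Proof of Z.-W. Sun's Congruence for a Reciprocal Central Binomial Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $p>3$ be a prime. We give a short proof of the congruence
\[
\sum_{k=1}^{p-1}\frac{1}{k^4\binom{2k}{k}}
\equiv \frac{H_{p-1}}{p^3}-\frac{7}{45}pB_{p-5}\pmod{p^2},
\]
where $H_n$ and $B_n$ are the harmonic and Bernoulli numbers. For $p>5$ it was
conjectured by Z.-W. Sun and recently proved by D.-W. Hu. Our proof compares two
Taylor coefficients in a consequence of one telescoping identity. A third
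coefficient gives the companion congruence conjectured by Kh.~Hessami Pilehrood
and T.~Hessami Pilehrood. The only results quoted are two classical congruences
for harmonic numbers.
\end{abstract}

\section{Introduction}

Write $H_n^{(m)}=\sum_{k=1}^n k^{-m}$ and $H_n=H_n^{(1)}$, and let $B_n$ be the
Bernoulli numbers, so that $x/(e^x-1)=\sum_{n\ge0}B_nx^n/n!$. Empty sums are $0$
and empty products are $1$. The notation $a\equiv b\pmod{p^r}$ means
$a-b\in p^r\Zp$. For polynomials and power series it is read coefficientwise.

The series
\[
\sum_{k=1}^{\infty}\frac{1}{k^2\binom{2k}{k}}=\frac13\zeta(2),\qquad
\sum_{k=1}^{\infty}\frac{(-1)^{k-1}}{k^3\binom{2k}{k}}=\frac25\zeta(3),\qquad
\sum_{k=1}^{\infty}\frac{1}{k^4\binom{2k}{k}}=\frac{17}{36}\zeta(4)
\]
are classical, and the first two occur in Ap\'ery's irrationality proofs
(see \cite{Poorten}). Tauraso \cite{Tauraso} evaluated the truncations of those
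two at $k=p-1$ modulo $p^3$. For the third, Z.-W. Sun
\cite[Conjecture~1.1]{SunZW} predicted the following result when $p>5$.

\begin{theorem}\label{thm:main}
For every prime $p>3$,
\begin{equation}\label{eq:sun}
\sum_{k=1}^{p-1}\frac{1}{k^4\binom{2k}{k}}
\equiv \frac{H_{p-1}}{p^3}-\frac{7}{45}pB_{p-5}\pmod{p^2}.
\end{equation}
\end{theorem}

Kh.~Hessami Pilehrood and T.~Hessami Pilehrood \cite{HP2012} established
\eqref{eq:sun} modulo $p$. They also showed that \eqref{eq:sun} is equivalent to
the next statement, their Conjecture~1. We shall obtain it without using that
equivalence.

\begin{corollary}\label{cor:hp}
For every prime $p>3$,
\begin{equation}\label{eq:hp}
\sum_{k=1}^{p-1}\frac{H_{k-1}^{(2)}}{k^2\binom{2k}{k}}
\equiv \frac{H_{p-1}}{3p^3}+\frac{26}{135}pB_{p-5}\pmod{p^2}.
\end{equation}
\end{corollary}

Both conjectures were first proved by Hu \cite{Hu}. That proof combines a finite
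form of Leshchiner's identity \cite{Leshchiner} with a Chebyshev sum, which
reduces \eqref{eq:sun} to the evaluation of a half-range sum modulo $p$. This
evaluation is the hard step. It uses a residue calculation, three binomial sums
expressed through sixth roots of unity, and harmonic sums restricted to a
residue class modulo~$3$.

We keep the plan of setting a parameter equal to $p$ in a finite identity, as in
\cite{Tauraso,HP2012,Hu}, and of treating the remaining term modulo $p$, as in
\cite{Hu}. The difference is that we use two variables. The remaining term then
cancels and does not have to be evaluated. Let
$P_n(x)=\prod_{j=1}^{n}(1-x^2/j^2)$ and
\begin{equation}\label{eq:F}
F_n(x,y)=\sum_{k=1}^{n}\frac{3k^2-x^2+y^2}{k^4\binom{2k}{k}}\cdot
\frac{P_{k-1}(x+y)\,P_{k-1}(x-y)}{P_k(y)}.
\end{equation}
For $x=0$ this is a partial sum of Leshchiner's series, and for $x=y$ it is a
partial sum of the series of Bailey, Borwein and Bradley \cite{BBB}. We claim no
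novelty for summands of this kind, which come from the classical acceleration of
${}_3F_2(1)$-series (see \cite{Markov,Chu}). Our telescoping argument is in the
spirit of the Wilf--Zeilberger proofs in \cite{HP2008}. We need two properties
of \eqref{eq:F}.

\begin{theorem}\label{thm:F}
Let $p>3$ be a prime, and put $P=P_{p-1}$ and $F=pF_{p-1}$. Then the Taylor
series of $F$ lies in $\Zp[[x^2,y^2]]$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] As rational functions of $x$,
\begin{equation}\label{eq:line}
xF(x,p-x)=1-\frac{P(p-2x)}{P(p-x)}.
\end{equation}
\item[\textup{(ii)}] The homogeneous part of degree $4$ of $F$ is congruent
modulo $p$ to $\kappa(y^4-x^4)$ for some $\kappa\in\Zp$.
\end{enumerate}
\end{theorem}

The harmonic congruences and the telescoping identity are in Section~2. We
deduce Theorem~\ref{thm:F} from that identity in Section~3, and
Theorem~\ref{thm:main} and its corollary follow in Section~4.

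\section{Preliminaries}

\subsection{Congruences for harmonic numbers}

For a prime $p>3$ we use the classical congruences of Wolstenholme and Glaisher,
\begin{equation}\label{eq:classical}
H_{p-1}^{(2)}\equiv0\pmod p,\qquad
H_{p-1}^{(4)}\equiv\frac45pB_{p-5}\pmod{p^2};
\end{equation}
see \cite[Theorem~5.1 and Corollary~5.1]{SunZH}. The second is usually stated
for $p>5$. For $p=5$ it reads $22369/20736\equiv4\pmod{25}$, which is true.

The next lemma is a form of \cite[Theorem~2.1]{Tauraso}. We include a proof.

\begin{lemma}\label{lem:H}
For every prime $p>3$,
\begin{equation}\label{eq:H}
4H_{p-1}+2pH_{p-1}^{(2)}\equiv p^3H_{p-1}^{(4)}\pmod{p^5}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=1/k$ and $v=1/(p-k)$, where $1\le k\le p-1$. Then $u+v=puv$, and so
$(u^2-v^2)^2\equiv0\pmod{p^2}$. Therefore
\[
2(u+v)+p(u^2+v^2)=p(u+v)^2=p^3u^2v^2\equiv\frac{p^3}{2}(u^4+v^4)\pmod{p^5}.
\]
Now sum over $k$.
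\end{proof}

\subsection{A finite-sum identity}

Regard $y$ as a parameter, and for $n\ge0$ define the polynomials in $x$
\[
G_n(x)=x-x(x^2-y^2)F_n(x,y),\qquad
W_n(x)=\frac{(x^2-y^2)P_n(x+y)P_n(x-y)}{(2n+1)\binom{2n}{n}P_n(y)}.
\]
Put $q_m=(x+m)^2-y^2$. Since $q_mq_{-m}=(m^2-(x+y)^2)(m^2-(x-y)^2)$, we have
\begin{equation}\label{eq:q}
(x^2-y^2)P_n(x+y)P_n(x-y)=\frac{1}{n!^4}\prod_{m=-n}^{n}q_m.
\end{equation}

\begin{lemma}\label{lem:GW}
For every integer $n\ge0$,
\begin{equation}\label{eq:GW}
G_n(x)+G_n(x+1)=W_n(x+1)-W_n(x).
\end{equation}
\end{lemma}

\begin{proof}
As $G_n$ is odd and $W_n$ is even, \eqref{eq:GW} says that $D_n=W_n+G_n$ is
invariant under $x\mapsto-1-x$. This holds for $D_0=x^2+x-y^2$. For $k\ge1$,
\eqref{eq:q} and $(2k-1)\binom{2k-2}{k-1}=\frac k2\binom{2k}{k}$ give
\[
D_k-D_{k-1}=\frac{q_{1-k}\cdots q_{k-1}}{k!^4\binom{2k}{k}P_k(y)}
\left(\frac{q_kq_{-k}}{2k+1}-2k(k^2-y^2)-x(3k^2-x^2+y^2)\right).
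\]
The last two terms in the parentheses add up to $(x-2k)q_k$. Hence
\[
D_k-D_{k-1}=\frac{q_{1-k}\cdots q_{k}}{(2k+1)\,k!^4\binom{2k}{k}P_k(y)}
\,\bigl(x^2+x-y^2-3k^2-2k\bigr).
\]
The map $x\mapsto-1-x$ fixes $x^2+x$ and exchanges $q_m$ with $q_{1-m}$. It
therefore fixes $D_k-D_{k-1}$, and the lemma follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:F}}

Put $G=pG_{p-1}$ and $W=pW_{p-1}$. Since
$pP(p)=(2p-1)!/(p-1)!^2=(2p-1)\binom{2p-2}{p-1}$, we have
\begin{equation}\label{eq:GWp}
G(x)=px-x(x^2-y^2)F(x,y),\qquad
W(x)=\frac{(x^2-y^2)P(x+y)P(x-y)}{P(p)P(y)}.
\end{equation}
Now $P(p)\equiv1\pmod p$, and $p^2\nmid\binom{2k}{k}$ for $k<p$. Thus $F$, $G$
and $W$ are polynomials in $x$ with coefficients in $\Zp[[y]]$. Also $F$ is even
in each variable by \eqref{eq:F}, so $F\in\Zp[[x^2,y^2]]$.

Replace $x$ by $x+j$ in \eqref{eq:GW}, multiply by $(-1)^j$, and sum over
$0\le j\le p-1$. This gives
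\begin{equation}\label{eq:key}
G(x)+G(x+p)=W(x+p)-W(x)-2\sum_{j=1}^{p-1}(-1)^jW(x+j).
\end{equation}
We specialize \eqref{eq:key} to prove (i), and reduce it modulo $p$ to prove (ii).

\medskip
(i) Take $x=-y$ in \eqref{eq:key}. By \eqref{eq:GWp}, $G(-y)=-py$ and
$W(j-y)=0$ for $0\le j\le p-1$. Hence $G(p-y)-py=W(p-y)$. In other words, when
$x+y=p$,
\[
p(x-y)\bigl(1-xF(x,y)\bigr)=p(x-y)\frac{P(x-y)}{P(y)}.
\]
Cancelling $p(x-y)$ and recalling that $P$ is even, we get \eqref{eq:line}.

\medskip
(ii) Modulo $p$ we have $G(x+p)\equiv G(x)\equiv-xq_0F(x,y)$ and
$W(x+p)\equiv W(x)$. So \eqref{eq:key} becomes
\[
xq_0F(x,y)\equiv\sum_{j=1}^{p-1}(-1)^jW(x+j)\pmod p.
\]
By \eqref{eq:q}, $q_0W(x)$ is congruent to $(q_0q_1\cdots q_{p-1})^2$ times a
factor independent of $x$. It is therefore invariant modulo $p$ under
$x\mapsto x+1$, which gives $q_jW(x+j)\equiv q_0W(x)$. In the integral domain
$\mathbb{F}_p[[x,y]]$ we may invert $q_1,\dots,q_{p-1}$ and cancel $q_0$. Thus
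\begin{equation}\label{eq:modp}
xF(x,y)\equiv W(x)\sum_{j=1}^{p-1}\frac{(-1)^j}{q_j}\pmod p.
\end{equation}
The coefficient of $z^2$ in $P(z)$ is $-H_{p-1}^{(2)}\equiv0\pmod p$. By
\eqref{eq:GWp}, $W(x)$ is then congruent to $x^2-y^2$ plus terms of total degree
at least $6$. The cubic part of
\[
\frac1{q_j}=\frac{1}{(j+x)^2}+\frac{y^2}{(j+x)^4}+\cdots
\]
is $-4x(x^2+y^2)/j^5$. Comparing the terms of degree $5$ in \eqref{eq:modp}
proves (ii), with $\kappa=4\sum_{j=1}^{p-1}(-1)^j/j^5$. \qed

\section{Proof of Theorem~\ref{thm:main}}

Let
\[
S=\sum_{k=1}^{p-1}\frac{p}{k^4\binom{2k}{k}},\qquad
T=\sum_{k=1}^{p-1}\frac{pH_{k-1}^{(2)}}{k^2\binom{2k}{k}}.
\]
We compute $f(t)=F(pt,p-pt)\in\Zp[[t]]$ modulo $p^5$ in two ways.

First, up to terms of degree at least $4$,
\[
\frac{P_{k-1}(x+y)P_{k-1}(x-y)}{P_k(y)}
=1-(2x^2+y^2)H_{k-1}^{(2)}+\frac{y^2}{k^2}+\cdots.
\]
So the quadratic part of $F$ is $(4S-3T)y^2-(S+6T)x^2$. The terms of degree $d$
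in $F$ contribute multiples of $p^d$ to $f$, and Theorem~\ref{thm:F}(ii) gives
\begin{equation}\label{eq:first}
\begin{aligned}
f(t)\equiv F(0,0)&+p^2\bigl((4S-3T)(1-t)^2-(S+6T)t^2\bigr)\\
&+\kappa p^4\bigl(1-4t+6t^2-4t^3\bigr)\pmod{p^5}.
\end{aligned}
\end{equation}

Second, the coefficient of $z^4$ in $P(z)$ is
$\frac12\bigl((H_{p-1}^{(2)})^2-H_{p-1}^{(4)}\bigr)$. Since
$H_{p-1}^{(2)}\equiv0\pmod p$,
\[
P(pz)\equiv1-p^2H_{p-1}^{(2)}z^2-\tfrac12p^4H_{p-1}^{(4)}z^4\pmod{p^6},
\]
and in particular $P(pz)\equiv1\pmod{p^3}$. With $u=1-2t$ and $v=1-t$,
Theorem~\ref{thm:F}(i) now yields
\[
pt\,f(t)=\frac{P(pv)-P(pu)}{P(pv)}
\equiv p^2H_{p-1}^{(2)}(u^2-v^2)+\tfrac12p^4H_{p-1}^{(4)}(u^4-v^4)\pmod{p^6}.
\]
After division by $pt$ this reads
\begin{equation}\label{eq:second}
f(t)\equiv pH_{p-1}^{(2)}(3t-2)
+\tfrac12p^3H_{p-1}^{(4)}\bigl(15t^3-28t^2+18t-4\bigr)\pmod{p^5}.
\end{equation}

Equating the coefficients of $t$ and of $t^2$ in \eqref{eq:first} and
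\eqref{eq:second}, we find
\begin{align}
p^2(-8S+6T)-4\kappa p^4&\equiv3pH_{p-1}^{(2)}+9p^3H_{p-1}^{(4)}\pmod{p^5},
\label{eq:t1}\\
p^2(3S-9T)+6\kappa p^4&\equiv-14p^3H_{p-1}^{(4)}\pmod{p^5}.
\label{eq:t2}
\end{align}
Multiply \eqref{eq:t1} by $-3$ and \eqref{eq:t2} by $-2$, and add. Both $T$ and
$\kappa$ cancel, and with Lemma~\ref{lem:H} we get
\[
18p^2S\equiv-9pH_{p-1}^{(2)}+p^3H_{p-1}^{(4)}
\equiv18H_{p-1}-\frac72p^3H_{p-1}^{(4)}\pmod{p^5}.
\]
Dividing by $18p^3$ and using \eqref{eq:classical}, we conclude that
\[
\frac Sp\equiv\frac{H_{p-1}}{p^3}-\frac{7}{36}H_{p-1}^{(4)}
\equiv\frac{H_{p-1}}{p^3}-\frac{7}{45}pB_{p-5}\pmod{p^2},
\]
which is \eqref{eq:sun}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:hp}]
The coefficients of $t^3$ in \eqref{eq:first} and \eqref{eq:second} give
$-4\kappa p^4\equiv\frac{15}{2}p^3H_{p-1}^{(4)}\pmod{p^5}$. Hence \eqref{eq:t2}
becomes
\[
\frac{3S-9T}{p}\equiv-\frac{11}{4}H_{p-1}^{(4)}
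\equiv-\frac{11}{5}pB_{p-5}\pmod{p^2}.
\]
Inserting \eqref{eq:sun} gives \eqref{eq:hp}, because
$\frac19\bigl(\frac{11}{5}-\frac{7}{15}\bigr)=\frac{26}{135}$.
\end{proof}

\end{document}
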